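\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Covering the moduli space of large genus at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher, Kahn and Markovic proved that it takes $g^{2g}$ Teichm\"uller balls of radius $r$ to cover the $\epsilon$-thick part of the moduli space $\M_g$, up to an exponential factor whose base depends on $\epsilon$ and $r$. We show that for large $g$ the number is $g^{2g}/(\sinh r)^{6g-6}$, up to an exponential factor whose base is an absolute constant. We also find the sharp exponent when the radius grows with the genus: for $r=\alpha\log g$ the number is $g^{(\max(2-6\alpha,0)+o(1))g}$.
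\end{abstract}
\maketitle

\section{Introduction}

\subsection{The covering number}
Give the Teichm\"uller space $\T_g$ and the moduli space $\M_g$ the Teichm\"uller metric $d=\frac12\log K$. Let $\M_{g,\epsilon}$ be the set of surfaces of systole at least $\epsilon$, and let $\eta(\M_{g,\epsilon},r)$ be the least number of open balls of radius $r$ in $\M_g$ that cover it. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a dependence is shown.

The main theorem of Fletcher, Kahn and Markovic \cite{FKM} is that
\[(c_1g)^{2g}\le\eta(\M_{g,\epsilon},r)\le(c_2g)^{2g}\]
for large $g$, where $c_1,c_2$ depend on $\epsilon$ and $r$. Our first theorem determines $c_1$ and $c_2$ up to absolute factors.

\begin{theorem}\label{main1}
For every $\epsilon>0$ there is $g_0(\epsilon)$ such that, for $g\ge g_0(\epsilon)$ and $0<r\le\frac13\log\log g$,
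\[\frac{c^g g^{2g}}{(\sinh r)^{6g-6}}\le\eta(\M_{g,\epsilon},r)\le\frac{C^g g^{2g}}{(\sinh r)^{6g-6}}.\]
The lower bound holds for all $r>0$.
\end{theorem}

The second theorem puts no upper limit on the radius.

\begin{theorem}\label{main2}
Let $\epsilon>0$ and $0<\kappa<1$. For $g\ge g_0(\epsilon)$ and all $r\ge1$,
\[\big(cge^{-3r}\big)^{2g}\le\eta(\M_{g,\epsilon},r)\le C(\epsilon,\kappa)^g\big(1+ge^{-(3-\kappa)r}\big)^{2g}.\]
\end{theorem}

\begin{corollary}
For all $\epsilon,\alpha>0$,
\[\lim_{g\to\infty}\frac{\log\eta(\M_{g,\epsilon},\alpha\log g)}{g\log g}=\max(2-6\alpha,0).\]
\end{corollary}

The methods of \cite{FKM}, and Vasudevan's bounds for triangulated surfaces in a ball \cite{Va}, give $\eta\ge g^{2g}e^{-Agr}$ for $r\ge1$, with an unspecified constant $A$. The upper bound in \cite{FKM} stops improving once $r$ exceeds a constant. Rafi and Tao \cite{RT} showed that, for small $\epsilon$, one ball of radius $C\log(g/\epsilon)$ suffices.

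\subsection{Covering the moduli space by balls}
The two theorems follow from three estimates. In the first two, $r_0$ is an absolute constant and $L$ is an integer.

\begin{theorem}\label{up1}
If $g\ge g_0(\epsilon)$ and $1\le L\le(\log g)^{1/3}$, then
\[\eta(\M_{g,\epsilon},r_0+\log L)\le C^gg^{2g}L^{-6g}.\]
\end{theorem}

\begin{theorem}\label{up2}
If $0<\kappa<1$ and $1\le L\le g$, then
\[\eta(\M_{g,\epsilon},r_0+\log L)\le C(\epsilon,\kappa)^g(1+gL^{\kappa-3})^{2g}.\]
\end{theorem}

\begin{theorem}\label{vol}
For all $g\ge2$, $X\in\T_g$ and $r>0$, the Weil--Petersson volume of the Teichm\"uller ball $B(X,r)$ is at most $(C\sinh r)^{6g-6}$.
\end{theorem}

For fixed $g$ and $r\to\infty$, the growth rate $e^{(6g-6)r}$ of Teichm\"uller balls is due to Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. What we need is uniformity in $g$. Wu \cite{Wu} has a genus-uniform volume bound for the thick part of Weil--Petersson balls in $\M_g$.

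Theorem \ref{up2} takes most of the work. We show that every triangulated surface can be cut into pieces of typical genus $g/L^{3-\kappa}$ by curves that cross each edge $O(L)$ times. For related bounds on the lengths of surface decompositions see \cite{GPY,Pa}.

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Schumacher and Trapani \cite{ST} proved that $\Vol(\M_g)\ge c^g(2g)!$. Mirzakhani and Petri \cite{MP} proved that $\Vol(\M_{g,\epsilon})/\Vol(\M_g)$ has a positive limit for each $\epsilon$. Hence $\Vol(\M_{g,\epsilon})\ge c^gg^{2g}$ for $g\ge g_0(\epsilon)$, and Theorem \ref{vol} gives both lower bounds.

For $r\ge r_0$, the upper bounds follow from Theorems \ref{up1} and \ref{up2} with $L=\min(\lfloor e^{r-r_0}\rfloor,g)$. Now let $r<r_0$. The Bers embedding maps any ball of radius $r_0$ in $\T_g$ into a ball of radius $6$ in a normed space of real dimension $6g-6$, with an absolute bi-Lipschitz constant \cite[Theorem 4.3]{FKM}. Comparing Lebesgue volumes, a maximal $r$-separated subset of the ball has at most $(C/r)^{6g-6}$ points. Multiplying by the bounds for $L=1$ finishes the proof. \qed

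\subsection{What remains open}
It is natural to expect that Theorem \ref{main2} holds with $\kappa=0$. We prove this only for $r\le\frac13\log\log g$. We also do not decide whether $\eta^{1/2g}/g$ converges for fixed $r$.

\section{The upper bounds}

In this section we prove Theorem \ref{up1}, and we reduce Theorem \ref{up2} to a statement about ribbon graphs. In both cases the centers of the balls are obtained by stretching a triangulated surface transversally to a multicurve. We may assume $\epsilon\le1$.

\subsection{Triangulations of genus $g$ surfaces}
A \emph{triangulation} is any gluing of triangles into a closed connected oriented surface. We regard it as a Riemann surface by making the triangles equilateral. Barycentric subdivision moves this surface a bounded distance. The next lemma is standard; compare \cite{FKM,Va}.

\begin{lemma}\label{model}
Suppose $X\in\M_{g,\epsilon}$ has $k$ simple closed geodesics shorter than $1$. Then $X$ is within distance $C$ of a triangulation with at most $C(g+k/\epsilon^2)$ triangles, in which these geodesics are homotopic to disjoint simple edge cycles.
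\end{lemma}

\begin{proof}
Let $\rho=\frac1{100}\min(\operatorname{inj},\frac12)$, a $\frac1{100}$-Lipschitz function on $X$. Take a maximal set of points with $d(x,y)\ge\min(\rho(x),\rho(y))$ for $x\ne y$, and a Delaunay triangulation of it. A triangle with circumcenter $z$ has circumradius at most $\rho(z)$ and sides at least $\rho(z)/2$. It therefore maps to an equilateral triangle with bounded dilatation and with constant speed on each side.

The number of vertices is at most $C\int\rho^{-2}$. The region where $\operatorname{inj}<\frac12$ lies in the $k$ disjoint collars, each of bounded area \cite[Chapter 4]{Bu}. This gives the bound on the number of triangles. The triangles meeting a short geodesic lie in its collar, and their edges contain the required cycle.
\end{proof}

Suppose that a system of disjoint simple edge cycles cuts a genus $g$ triangulation into components of genera $h_1,\dots,h_v$. Put $\nu=g-\sum h_i$, so that there are $\nu+v-1$ cycles. The \emph{weight} of the system is $g^\nu\prod h_i^{2h_i}$, where $0^0=1$. The empty system has weight $g^{2g}$, and in that case the next lemma is essentially the count in \cite{KM}.

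\begin{lemma}\label{count}
At most $C^NW$ triangulations of genus $g\ge2$ with at most $N$ triangles contain a system of weight at most $W$. A system of $k$ essential, pairwise non-homotopic cycles has weight at most $4^gg^{2g-k/3}$.
\end{lemma}

\begin{proof}
There are at most $C^mh^{2h}$ rooted cellular graphs with $m$ edges on a closed surface of genus $h$. Indeed, contracting a spanning tree and then deleting a dual spanning tree leaves one of at most $(4h)^{2h}$ graphs with one vertex and one face. Each of these two steps is undone by specifying a plane tree with half-edges attached, in at most $C^m$ ways.

Cut along the cycles and cap off with discs. There are at most $C^N$ choices for the sizes and genera of the components, and then $C^N\prod h_i^{2h_i}$ choices for the components with their caps marked. Some $v-1$ of the cycles join the components in a tree. If we list the components in depth-first order and root each at the cap facing its parent, this tree is encoded by marking caps. The other caps can be paired in at most $(2g)^\nu$ ways. The number of twists is the product of the lengths of the cycles, which is at most $C^N$. This proves the first claim.

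For the second, let $k\ge1$ and let $v_1$ components have positive genus. The others have at least three boundary curves, so $2k\ge3(v-v_1)+v_1$. Hence $k\le3\nu+2v_1$. Since $h^{2h}\le4^hg^{2h-2}$ for $1\le h\le g$, the weight is at most $4^gg^{2g-\nu-2v_1}$.
\end{proof}

\subsection{Stretching across a multicurve}
A ribbon graph $\Gamma$ has an oriented thickening $N(\Gamma)$, with one band for each edge. Each band has two \emph{sides}, and we fix an arc across it, its \emph{tie}. The boundary curves of $N(\Gamma)$ are the \emph{faces}. A \emph{corner} is a pair of edge-ends at a vertex. A multicurve in $N(\Gamma)$ is \emph{normal} if it never backtracks. If all degrees are $2$ or $3$, a normal multicurve is determined by its number of strands on each edge. When the edges at a trivalent vertex carry $2w_1,2w_2,2w_3$ strands, the corner between the first two carries $w_1+w_2-w_3$.

For each triangulation $Z$ of genus $g\ge2$ fix a subgraph $\Gamma$ of the dual graph as follows. Remove the edges dual to a spanning tree of $Z$, and then remove leaves repeatedly. The graph $\Gamma$ has genus $g$, one face, and degrees $2$ and $3$. Cutting along it gives a disc $\Delta$, triangulated by the barycentric subdivision.

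\begin{lemma}\label{stretch}
Let $Z$ have $N$ triangles. Let $\lambda\subset N(\Gamma)$ be a normal multicurve with $j$ components, having between $L$ and $6L$ strands in every corner. Let $V$ be a set of edges of $\Gamma$. The construction below gives a triangulation $Z'=Z'(\lambda,V)$ with at most $C(N+j+L|V|)$ triangles and $d(Z,Z')\le\log L+C$, in which the components of $\lambda$ are disjoint simple edge cycles.
\end{lemma}

\begin{proof}
Replace each strand on each edge by a \emph{tile}, a rectangle of length $1$ and width $1/L$. Stack the tiles on each edge, and join them end to end following $\lambda$. This gives a flat surface $F\cong N(\Gamma)$, with a cone point for each trivalent vertex and an annular \emph{strip} for each component of $\lambda$. All corners have width in $[1,6]$. Working one vertex and one edge at a time, we see that $\Delta\cup F$ is uniformly bi-Lipschitz to $Z$.

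Call the short sides of the tiles \emph{rungs}. Select the rungs that meet a cone point or $\partial F$, and the rungs of all tiles on $V$. Select enough further rungs to cut every strip into rectangular \emph{cells} of at most $L$ tiles. This uses at most $C(N+j+L|V|)$ rungs.

A \emph{junction} is an endpoint of a selected rung in the interior of a long side of a cell. While some long side has three or more junctions, cut its cell by selecting the rung at the second one. Consider $\sum\max(t-1,0)$, where $t$ runs over the numbers of junctions on the long sides. A cut lowers this sum by $2$ on the given side, and raises it by at most $1$ elsewhere. So the process stops with at most three times as many rungs as before. This device is fractional cascading \cite{CG}.

Mark the junctions, and the midpoints of the long sides on $\partial F$. For a cell $[0,m]\times[0,1/L]$, let $\phi_0,\phi_1:[0,m]\to[0,1]$ be the piecewise linear maps that space the marked points of the two long sides evenly. Their slopes lie in $[1/3L,1]$. The map
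\[(x,y)\mapsto\big((1-Ly)\phi_0(x)+Ly\,\phi_1(x),\ Ly\big)\]
onto the unit square has derivative of norm at most $2L$ and Jacobian at least $1/3$. Join the center of the square to its corners, to the marked points and to the midpoints of the two rungs. These triangles and those of $\Delta$ form $Z'$. Our maps are linear on edges, so they combine to a $CL^2$-quasiconformal map $Z\to Z'$. The center line of each strip is an edge cycle.
\end{proof}

\subsection{Proof of Theorem \ref{up1}}
By Lemmas \ref{model} and \ref{count}, the surfaces with more than $\epsilon^2g$ simple closed geodesics shorter than $1$ are covered by $C(\epsilon)^gg^{2g-\epsilon^2g/3}$ balls of radius $C$. For large $g$ this is less than $g^{2g}L^{-6g}$. It remains to cover the triangulations $Z$ with at most $Cg$ triangles.

Put $k_0=18g\log L/\log g$. Disjoint cycles in $\Gamma$ are homologically independent in $Z$. By Lemma \ref{count}, applied to barycentric subdivisions, the $Z$ for which $\Gamma$ has at least $k_0$ disjoint cycles are covered by $C^gg^{2g}L^{-6g}$ balls of radius $C$.

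Consider any other $Z$, and put $\ell=\lceil2L\log 2L\rceil$. Fix a maximal family of disjoint cycles of length at most $2\ell$ in $\Gamma$, and let $V_0$ be the set of edges meeting them. Then $\Gamma\setminus V_0$ has girth greater than $2\ell$. Also $|V_0|\le4\ell k_0\le Cg/L$, because $L\le(\log g)^{1/3}$.

The trivalent vertices cut $\Gamma$ into $6g-3$ chains. For $w\in\{2L,\dots,3L\}^{6g-3}$ let $\lambda_w$ have $2w_e$ strands on the chain $e$. At most $CLg$ paths of length $\ell$ follow $\lambda_w$ and avoid $V_0$, and each has $\ell$ distinct edges. A random set containing each edge with probability $1/L$ misses such a path with probability at most $L^{-2}$. Add $V_0$ and one edge from each missed path. For some outcome this gives a set $V_w$ of at most $Cg/L$ edges meeting every path of length $\ell$ along $\lambda_w$. In particular $\lambda_w$ has at most $Cg$ components, so $Z'(\lambda_w,V_w)$ has at most $Cg$ triangles.

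Decorate $Z'$ by recording the disc $\Delta$ with a base point on its boundary, the cells and their rungs, and which cells are tiles on $V_w$. By Lemma \ref{count} there are at most $M=C^gg^{2g}$ decorated triangulations, and at most $M$ triangulations $Z$.

We claim that $Z$ and the decorated $Z'$ determine $w$. The tiles on $V_w$ form stacks that end on $\partial\Delta$. The position of a stack on $\partial\Delta$ tells us on which edge of $\Gamma$ it lies, and in which direction. Between consecutive such tiles, a strip follows a non-backtracking path of length less than $\ell$ in $\Gamma\setminus V_0$. Its endpoints are known, so the girth bound determines it. Thus we recover $\lambda_w$.

Each $Z$ is therefore within $\log L+C$ of at least $L^{6g-3}$ decorated triangulations. Choose $\lceil ML^{3-6g}\log2M\rceil$ decorated triangulations independently and uniformly. The balls about them miss a given $Z$ with probability at most $1/2M$, so some choice misses none. The number of balls is at most $C^gg^{2g}L^{-6g}$. \qed

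\subsection{Proof of Theorem \ref{up2}}
A graph embedded in $N(\Gamma)$ inherits a ribbon structure. Its \emph{congestion} is the largest number of times it crosses a tie. If $\Gamma$ has one face and genus $h$, a \emph{splitting} of $\Gamma$ is a disjoint union of one-face graphs in $N(\Gamma)$ whose genera $h_i\ge1$ add up to $h$. The following theorem is proved in the last two sections.

\begin{theorem}\label{split}
Let $0<\kappa<1$ and $\Lambda\ge1$. Every one-face ribbon graph of genus $h\ge1$ has a splitting of congestion at most $\Lambda$ with
\[\prod h_i^{h_i}\le C(\kappa)^h(1+h\Lambda^{\kappa-3})^h.\]
\end{theorem}

Given $X\in\M_{g,\epsilon}$, take $Z$ from Lemma \ref{model}, and split $\Gamma$ with $\Lambda=L$. Put the faces of the pieces in normal position, and add $L$ parallel copies of $\partial N(\Gamma)$. Apply Lemma \ref{stretch} to this multicurve, with $V=\emptyset$. We obtain a triangulation within $\log L+C$ of $X$, with at most $C(\epsilon)g$ triangles. In it the faces of the pieces form a system of weight $\prod h_i^{2h_i}$. Lemma \ref{count} finishes the proof. \qed

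The same argument and the lower bound in Theorem \ref{main2} show that the exponent $3$ in Theorem \ref{split} cannot be increased.

\section{The lower bound}

In this section we prove Theorem \ref{vol}. Put $n=3g-3$ and $dd^c=2i\partial\bar\partial$, and let $\omega$ be the Weil--Petersson form. We use two known facts.

First, $\T_g$ is a bounded hyperconvex domain in $\mathbb C^n$, and its pluricomplex Green function with pole $X$ is $G=\log\tanh d(X,\cdot)$ (Krushkal \cite{Kr}; see also \cite{Mi}). By Demailly \cite{De}, for $t<0$ the continuous plurisubharmonic function $\max(G,t)$ has total Monge--Amp\`ere mass $(2\pi)^n$.

Second, McMullen \cite{Mc} proved that $\omega=d(i\theta)$ for the $(1,0)$-form $\theta(Y)=-\beta_Y(\overline X)$. Here $\beta_Y$ is the Bers embedding into the quadratic differentials on $Y$. It is holomorphic, vanishes at $\overline Y$, and is bounded by $3/2$ in the hyperbolic supremum norm. The Schwarz lemma on a Teichm\"uller disc gives $\|\theta(Y)\|_\infty\le\frac32\tanh d(X,Y)$. Since $Y$ has area $4\pi(g-1)$,
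\begin{equation}\label{theta}
|\theta|_\omega^2\le A:=Cg\tanh^2r\quad\text{on }B(X,2r).
\end{equation}

We trade $\omega$ for $dd^cG$ one factor at a time, in the manner of the Chern--Levine--Nirenberg and B\l ocki inequalities. Let
\[u_0=\max(G,\log\tanh r)-\log\tanh2r.\]
This function is negative exactly on $B(X,2r)$. On $B(X,r)$ it equals $-\tau$, where
\[\tau=\log\frac2{1+\tanh^2r}\ge\frac1{2\cosh^2r}.\]
Let $u\ge u_0$ be a smooth plurisubharmonic mollification of $u_0$ on $B(X,3r)$. Put $v=\max(-u,0)$ and
\[I_k=\int v^{k+1}\,\omega^k\wedge(dd^cu)^{n-k}.\]
For $k\ge1$ write $S=\omega^{k-1}\wedge(dd^cu)^{n-k}$. Stokes' theorem and the Cauchy--Schwarz inequality give
\[I_k^2=(k+1)^2\Big|\int v^k\,\bar\partial u\wedge\theta\wedge S\Big|^2\le(k+1)^2\int_{v>0}v^{k-1}i\partial u\wedge\bar\partial u\wedge S\ \int v^{k+1}i\theta\wedge\bar\theta\wedge S.\]
By Stokes' theorem again, the first integral on the right is $I_{k-1}/2k$. On each complex $k$-plane, \eqref{theta} gives $i\theta\wedge\bar\theta\wedge\omega^{k-1}\le(CA/k)\,\omega^k$. As $(dd^cu)^{n-k}$ is strongly positive, the second integral is at most $CAI_k/k$. Hence $I_k\le CAI_{k-1}$, and so $I_n\le(CA)^nI_0$.

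Now let $u\to u_0$ uniformly. The Monge--Amp\`ere measures converge weakly \cite{BT}, so
\[\tau^{n+1}\int_{B(X,r)}\omega^n\le(CA)^n\,\tau\,(2\pi)^n.\]
Since $g^n/n!\le C^n$, the volume $\int_{B(X,r)}\omega^n/n!$ is at most $(C\sinh^2r)^n$. \qed

\section{Splitting a ribbon graph}

\subsection{Reduction to bounded congestion}
We use three elementary facts.
\begin{itemize}
\item If $H\subset N(\Gamma)$ has congestion $\Lambda$ and $H'\subset N(H)$ has congestion $\Lambda'$, then after an isotopy $H'$ has congestion at most $\Lambda\Lambda'$ in $N(\Gamma)$.
\item If moreover every component of $H$ meets a tie, the ties cut the complement of $N(H)$ into discs. So the complement has a spine of congestion at most $\Lambda+1$. In components with $\chi<0$ the spine can be taken trivalent.
\item A connected ribbon graph contains a one-face subgraph of the same genus. Adding genera over components, every ribbon graph satisfies
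\begin{equation}\label{euler}
2\operatorname{genus}(H)\ge-\chi(H)-\#\{\text{faces of }H\}.
\end{equation}
\end{itemize}

\begin{proposition}\label{step}
For $0<\kappa<1$ there are $\Lambda_0>1$, $\tau>0$ and $h_0$ such that every one-face graph $\Gamma$ of genus $h\ge h_0$ has a splitting of congestion at most $\Lambda_0$ with
\[\sum h_i^{1+\tau}\le\Lambda_0^{-(3-\kappa)\tau}h^{1+\tau}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{split}]
Perform $J=\lfloor\log\Lambda/\log\Lambda_0\rfloor$ rounds, applying the proposition in each round to all pieces of genus at least $h_0$. The congestion is at most $\Lambda$, and
\[\sum\frac{h_i}h\,h_i^\tau\le h_0^\tau+\big(h\Lambda_0^{-(3-\kappa)J}\big)^\tau.\]
By the inequality of arithmetic and geometric means, the left side is at least $\prod h_i^{\tau h_i/h}$.
\end{proof}

Here is the plan for Proposition \ref{step}.
\begin{itemize}
\item Unless a definite part of the genus splits off in bounded pieces, we pass to a graph of large girth.
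\item We divide that graph into disjoint layers, called \emph{blocks}, and join the layers by a few trees, called \emph{hubs}.
\item We color the hubs at random. A block with $E$ edges carries about $L^E$ multicurves of congestion $O(L)$. We spend almost all of this freedom on making arcs of the multicurve join hubs of equal color.
\item The choices in different blocks do not interact, so the arcs far outnumber the hubs. The color classes are then disjoint graphs of small genus, whose total genus is as large as we need.
\end{itemize}

Fix $\kappa$. We use integer parameters
\[1/\delta\ll D\ll L\ll\beta\ll\ell\ll h,\]
each sufficiently large in terms of $\kappa$ and the earlier ones. From now on $o(1)$ denotes a quantity that such a choice makes as small as we please, uniformly in $\Gamma$. We take $1/\delta$ even, and $\beta$ a square divisible by $1/\delta$.

\subsection{Passing to large girth}
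The next lemma is a relative of results of Kun \cite{Ku}. Sparse families of random walks are used for a similar purpose by Bowen \cite{Bo}.

\begin{lemma}\label{walks}
For every $\ell\ge2$ there is $s$ with the following property. Suppose a graph has $n$ vertices, all of degree at most $3$, and every set $S$ of at most $s$ vertices has at least $|S|/100$ edges leaving it. Then it has a subgraph of girth at least $\ell$ with $-\chi\ge cn$. The constant $c$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Let $P$ be the symmetric random walk that follows each incident half-edge with probability $1/6$, and otherwise stays put. By Cheeger's inequality, its restriction to any set of at most $s$ vertices has norm at most an absolute $\rho<1$. Let $m$ be a large absolute constant, $p=m^{-3}$ and $s=3^{m\ell+1}$. Restricting $P$ to balls gives $P^t(x,y)\le\rho^t$ for $t\le m\ell$.

Put each vertex in a set $U$ independently with probability $p$. Then independently select each walk $(x_0,\dots,x_m)$ with distinct endpoints in $U$, with probability $\frac2p\prod P(x_{i-1},x_i)$. The expected number of selected walks is at least $2pn(1-\rho^m)$. Regard them as the edges of an auxiliary graph on $U$. We list four bad configurations, with bounds for their expected numbers.
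\begin{enumerate}
\item An auxiliary cycle of length $t$, where $2\le t\le\ell$: at most $4^t\operatorname{tr}P^{mt}\le n(4\rho^m)^t$.
\item Two walks that meet and have no common endpoint: at most $Cp^2m^2n$.
\item Two walks with one common endpoint that meet at times $i,j$ from it, with $\max(i,j)\ge m/3$: at most $Cp\sum\operatorname{tr}P^{i+j}\le Cpm^2\rho^{m/3}n$.
\item A walk with $x_i=x_j$ and $j-i\ge m/3$: at most $Cpm^2\rho^{m/3}n$.
\end{enumerate}
Delete one walk from each bad configuration. For large $m$ there is an outcome in which the remaining walks outnumber $U$ by at least $pn/2$.

For $x\in U$, let $B_x$ be the set of vertices visited at times less than $m/3$ from $x$ by the remaining walks with endpoint $x$. By (i)--(iv) these connected sets are disjoint, and two walks meet only in the set $B_x$ of a common endpoint. Take a spanning tree of each $B_x$. In the trace of each walk, take a shortest path between the sets of its two endpoints. The union contracts onto the auxiliary graph, less its isolated vertices, and is the required subgraph.
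\end{proof}

\begin{lemma}\label{girth}
The surface $N(\Gamma)$ contains, with congestion at most $C(\delta)$, one of the following:
\begin{itemize}
\item[(a)] disjoint one-face graphs, each of genus at most $C(\ell)$, of total genus at least $\delta h/10$;
\item[(b)] a graph $G$ with degrees $2$ and $3$, at most $C(\delta)h$ edges, girth at least $\ell^2$, and $(2-\delta)h\le-\chi(G)\le2h$.
\end{itemize}
\end{lemma}

\begin{proof}
We maintain a graph $G$ of girth at least $\ell^2$ and a disjoint trivalent graph $\Gamma'$, with $\chi(G)+\chi(\Gamma')=1-2h$. At first $G$ is empty and $\Gamma'$ is a spine of $N(\Gamma)$. Let $n$ be the number of vertices of $\Gamma'$. If $n<\delta h$ we stop, with conclusion (b).

Otherwise take $s$ from Lemma \ref{walks} for girth $\ell^2$. For as long as possible, remove from $\Gamma'$ a set $S$ of at most $s$ vertices that has fewer than $|S|/100$ edges to the remaining vertices.

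Suppose at least $n/2$ vertices remain. Lemma \ref{walks} gives a subgraph $H$, from which we remove leaves and tree components. Add $H$ to $G$. The complement of $N(H)$ in $N(\Gamma')$ has no disc components. Replace $\Gamma'$ by a trivalent spine of the components that are not annuli, and repeat. Each such step raises $-\chi(G)$ by at least $c\delta h$, so there are at most $C/\delta$ steps. Each step at most triples the congestion, adds at most $6h$ edges to $G$, and adds at most $12h/\ell^2$ faces to $\Gamma'$. In particular $\Gamma'$ always has at most $\delta h/100$ faces.

Suppose instead that $n'>n/2$ vertices were removed. Fewer than $n'/100$ edges were cut, and cutting an edge adds at most one face. The removed sets, with their internal edges, thus form a graph with $-\chi\ge0.49n'$ and at most $0.03n'$ faces. Its components have at most $s$ vertices, so \eqref{euler} gives (a).
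\end{proof}

\subsection{Blocks and hubs}
Put $a=\delta^{-3}$.

\begin{lemma}\label{blocks}
In case \textup{(b)}, $N(G)$ contains at most $D$ trivalent graphs $G_j$ (the blocks) with disjoint thickenings, and at most $h/D$ disjoint trees (the hubs) outside the interiors of these thickenings. Their total congestion is at most $CD$, and the following hold.
\begin{enumerate}
\item Each component of $G_j$ is $\pi_1$-injective in $N(G)$ and has girth at least $\ell$.
\item If $G_j$ has $E_j$ edges, then $(6-o(1))h\le\sum E_j\le6h$.
\item Each hub touches at most $2a$ sides of each block. Each side is touched at most once, and all but $o(E_j)$ sides of $G_j$ are touched.
\end{enumerate}
\end{lemma}

\begin{proof}
In each component of $G$ choose a connected spanning subgraph with exactly one cycle. Call the other $m=-\chi(G)$ edges \emph{chords}, and give them independent uniform \emph{levels} in $\{1,\dots,D\}$. Let $N_0\subset\dots\subset N_D$ be strictly nested surfaces, where $N_j$ thickens the chosen subgraphs together with the chords of level at most $j$. All their boundary curves are essential in $N(G)$.

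The layer $N_j\setminus N_{j-1}$ has a spine $G_j$ consisting of a copy of $\partial N_{j-1}$ and the chords of level $j$. Discard the components that are circles. The $G_j$ are then trivalent and $\pi_1$-injective, with total congestion at most $2D+1$. Their edges are the $m$ chords and $2m$ \emph{rim edges}. Call an edge \emph{long} if it crosses ties more than $\ell$ times. There are at most $C(\delta)Dh/\ell$ long edges, and every cycle with fewer than $\ell$ edges contains one.

The ends of the chords cut $2m$ arcs out of $\partial N_0$. From each arc draw a \emph{spoke} outward to $\partial N_D$, avoiding the ties and crossing each $G_j$ at most once. A rim edge of $G_j$ begins at a chord end, and then alternately crosses a spoke and reaches a chord end. It passes that chord if the level exceeds $j$, follows it if the level is less than $j$, and stops if the level is $j$. Reveal the levels as they are met. The probability of stopping at a chord other than the initial one, after at most $\delta D$ spokes, is at most $\delta$. A rim edge that stops at its initial chord lies on a cycle with at most two edges, one of which is long. So we can fix the levels so that all but $C\delta h$ rim edges cross at least $\delta D$ spokes.

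For each side consider the next $a$ sides along its face. At least half of them belong to rim edges. Apart from $C\delta h$ starting sides, none of the $a$ edges is long, so they are distinct, and at least $a/4$ of them cross at least $\delta D$ spokes each. Choose each spoke independently with probability $\delta/D$. These $a$ edges miss all chosen spokes with probability at most $e^{-1/4\delta}$. We can therefore choose at most $C\delta h/D$ spokes so that all but $C\delta h$ sides are followed, within $a$ steps, by an edge crossing a chosen spoke.

Delete the at most $C\delta h$ edges that cross chosen spokes. On each side of a deleted edge, start at the first chosen spoke in the direction of the face. Draw a path backward from it, parallel to the face and touching the preceding sides. Stop after $a$ sides, or on reaching a deleted edge. These paths are disjoint, and a hub is a chosen spoke together with its paths.

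Next, remove leaves and components with $\chi\ge0$, suppress bivalent vertices, delete a long edge if there is one, and repeat. The long edges deleted have disjoint interiors, so there are at most $C(\delta)Dh/\ell$ of them. Now (i) holds. Each deletion lowers $-\chi$ by at most one, so at least $3m-C\delta h$ edges remain. Each new side contains an old one, so at most $C\delta h$ sides are untouched. Keep one contact on each touched side. Finally discard the blocks with more than $\sqrt\delta E_j$ untouched sides, which loses at most $C\sqrt\delta h$ edges.
\end{proof}

\section{Random multicurves and the proof of Proposition \ref{step}}

Assume case (b) until the last subsection. Declare each hub \emph{active} independently with probability $p=\sqrt D/\beta$. The expected number of active hubs is $o(h/\beta)$. In each block that it touches, an active hub chooses uniformly one of the sides it touches. We call that side a \emph{port}.

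\subsection{Segments between ports}
Fix a block with $E$ edges. For $w\in\{L,\dots,2L\}^E$, let $\lambda_w$ be the normal multicurve with $2w_e$ strands on the edge $e$. A \emph{passage} is one strand on one edge. An oriented passage has a \emph{position} $x\in\{1,\dots,2w_e\}$, counted from the left. If the next edges on the left and right have weights $u$ and $v$, the left corner has $z=w_e+u-v$ strands, and the state $(w_e,x)$ changes by
\begin{equation}\label{chain}
(w_e,x)\mapsto\begin{cases}(u,x)&\text{if }x\le z,\\(v,x+2v-2w_e)&\text{if }x>z.\end{cases}
\end{equation}
The parity of $x$ is preserved, and it changes if we reverse the orientation. We orient $\lambda_w$ so that all positions are odd.

A passage is \emph{exposed} if $x=1$. Each side has exactly one exposed passage next to it. A passage is \emph{left-extreme} if $x=z$ and \emph{right-extreme} if $x=z+1$. In either case it is the innermost strand of the corner it enters, that is, the one farthest from the boundary.

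Put $R=\sqrt\beta$. Call $R$ consecutive passages a \emph{sticky stretch} unless they include extreme passages of both kinds. If an arc of $\lambda_w$ has no sticky stretch, then no other strand runs parallel to it along more than $R$ edges.

\begin{lemma}\label{segments}
There is an integer $k=(1-o(1))E/\beta$ such that, with probability $1-o(1)$ over the ports, the following holds. For each $w$ in a set $\mathcal W$ of at least half of all weight vectors, we can choose $k$ disjoint arcs of $\lambda_w$, called its segments, such that:
\begin{enumerate}
\item they begin and end at the exposed passages of $2k$ distinct ports;
\item each has between $\beta$ and $\beta^2$ passages, and no sticky stretch;
\item any $j\le k$ given oriented edge paths occur together as segments for at most $L^{E-\beta j+o(E)}$ vectors $w\in\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be uniform and independent of the ports. We bound various losses in expectation. Markov's inequality and Fubini's theorem then give the statement.

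\emph{Step 1: a Markov chain.} For fewer than $\ell/3$ steps, the weights $u,v$ met by a strand are fresh, so \eqref{chain} is a Markov chain on the states with $x$ odd. The uniform measure is stationary, because at each vertex the strands match incoming with outgoing passages bijectively. In particular all states are recurrent. Taking $u=v=L$ leads from any state to a state $(L,x)$. For $L\le y<2L$ the transitions
\[(L,1)\to(2L,2L+1)\to(y,2y-2L+1)\to(L,2y-2L+1)\]
occur with $(u,v)=(L,2L),(y,y),(L,L)$. So the chain is irreducible.

In the stationary chain, exposed passages have frequency $2/3L$ and extreme passages have frequency at most $2/3L$. Both kinds of extreme passage can occur at $(L,1)$. A given stretch is therefore sticky with probability at most $C(L)e^{-c(L)R}$, and the expected number of sticky stretches is $o(E/\beta)$.

\emph{Step 2: windows.} Put $T=\delta\beta L$. Call $T$ consecutive passages \emph{typical} if at most $2\delta\beta$ are extreme and at least $\delta\beta/2$ are exposed. By the law of large numbers, and since $\beta\gg L$, only $o(E)$ passages are expected to begin an atypical sequence. Cut each component of $\lambda_w$ into \emph{windows} of $T$ passages and a shorter remainder. Choose the starting point to minimize the number of atypical windows. There are at most $4LE/\ell$ components. Averaging over starting points shows that $o(E)$ passages lie in atypical windows or remainders.

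\emph{Step 3: linear equations.} Given the path and the initial position of a window, \eqref{chain} expresses each later position as an affine function of $w$. Each extreme passage in a window thus gives an affine equation for $w$, namely $x=z$ or $x=z+1$. We claim that these equations have rank $E-o(E)$.

Add the equation $z=0$ for each empty corner. The expected number of these is $2E/(L+1)^3=o(E)$. Let $\dot w\in\mathbb R^E$ solve the homogeneous system, and write $\dot x,\dot z$ for the linear parts evaluated at $\dot w$. Call $\dot x$ and $2\dot w_e-\dot x$ the \emph{displacements} of a passage from the left and right sides of $e$. When a strand turns a corner, its displacement from the side along that corner is unchanged. For the innermost strand, the equation says that this displacement is the $\dot z$ of that corner. The values $\dot z$ of the two corners at an end of $e$ add up to $2\dot w_e$.

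Call $e$ \emph{regular} if, for each passage on $e$, the passages within $2R$ steps of it lie in one window and contain no sticky stretch. There are at most $4E/\delta\beta$ windows, so all but $o(E)$ edges are regular. Follow two neighboring strands from a regular edge $e$ until they part. There both are innermost, so their displacements from a given side agree. The difference is constant while they run parallel. Hence all strands on $e$ have the same displacement from a given side.

Now follow the strand next to that side until it leaves the boundary. This happens at an empty corner, and the strand is then innermost in the other corner. So its displacement from the side is $0$. Applying this to both sides of $e$ gives $2\dot w_e=0$. Thus $\dot w$ vanishes on all regular edges, which proves the claim.

Choose $E-o(E)$ extreme passages with independent equations, and call them \emph{basic}. All choices so far depend only on $w$.

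\emph{Step 4: the segments.} Call a window \emph{good} if it is typical and contains the exposed passage of a port. A typical window with at least $\delta\beta/4$ exposed passages at untouched sides has at most eight basic passages for each of them. By Lemma \ref{blocks}(iii), such windows contain $o(E)$ basic passages. Any other typical window fails to be good with probability at most $\exp(-p\delta\beta/8a)=o(1)$. So the good windows contain $E-o(E)$ basic passages.

Along each component, divide the good windows into consecutive groups. A group consists of a first window, then just enough windows to contain $\beta$ basic passages, then a last window. It has at most $(1+6\delta)\beta$ basic passages, so there are $(1-o(1))E/\beta$ complete groups. For each, take the arc from a port in the first window to a port in the last. Discard the $o(E/\beta)$ arcs that have a sticky stretch or more than $\beta^2$ passages, and keep $k$ of the rest. This gives (i) and (ii).

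\emph{Step 5: the count.} Suppose $w$ has the $j$ given paths as segments. In each, consider the basic passages that lie in complete windows and more than $2R$ steps from both ends. There are at least $\beta-5R$ of them. Record the set of corners that these passages enter, the offset of the windows along each path, and the initial position of each complete window. The number of possible records is at most $2^{2E}T^k(4L)^{4LE/T}=L^{o(E)}$.

At a recorded corner, the paths determine which passage is the basic one. Indeed, by (ii) it parts from every other passage of the given paths through that corner, in at least one direction, before either path ends. The turns taken there show that it is the inner of the two. So the paths and the record determine at least $(\beta-5R)j$ independent affine equations. These have at most $(L+1)^{E-(\beta-5R)j}$ solutions in $\{L,\dots,2L\}^E$, which gives (iii).
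\end{proof}

\subsection{Matching the colors}
Put $\gamma=\kappa/6$, $q=L^\beta$ and $b=L^{\lfloor(1-\gamma)\beta\rfloor}$. Write $[q]=\{1,\dots,q\}$.

\begin{lemma}\label{color}
Fix ports for which Lemma \ref{segments} holds, and color them independently and uniformly with $b$ colors. Consider the maximum, over $w\in\mathcal W$, of the number of segments whose two ports have the same color. Its expectation is $(1-o(1))k$.
\end{lemma}

\begin{proof}
There are at most $2E$ ports. So there is $\mathcal F\subset\mathcal W$, of size $L^{E-o(E)}$, on which the set $A$ of initial ports and the set $B$ of final ports are constant. Each $w\in\mathcal F$ gives a bijection $\sigma_w:A\to B$.

Fix $w\in\mathcal F$. We claim that for at most $L^{E-\beta j+o(E)}$ vectors $w'\in\mathcal F$, the permutation $\sigma_w^{-1}\sigma_{w'}$ has exactly $j$ points in cycles of length at most $1/\delta$.

The segments of $w$ and $w'$ that start in such a cycle form a closed path of length less than $\ell$. Its image is a tree, so each of these segments is covered by the others, and meets each of them in an interval. Two of these segments that both belong to $w'$ share at most $R+2$ edges. Hence each of these segments of $w'$ is a concatenation of at most $2/\delta$ paths, each of which has at most $R+2$ edges or follows $\lambda_w$ for at most $\beta^2$ edges. Given its initial port, this leaves at most $(C2^R+CL\beta^2)^{2/\delta}=2^{o(\beta)}$ possibilities. So there are $2^{o(E)}$ choices for the $j$ ports and their paths. The claim now follows from Lemma \ref{segments}(iii).

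Let $\psi:B\to[q]$ and $w\in\mathcal F$ be uniform and independent, and put $Y=\psi\circ\sigma_w\in[q]^k$. If $\sigma_w^{-1}\sigma_{w'}$ has $t$ cycles, then $\psi\circ\sigma_w=\psi\circ\sigma_{w'}$ with probability $q^{t-k}$. Here $t\le j+\delta k$. By the claim, the collision probability of $Y$ given $\psi$ has mean at most
\[|\mathcal F|^{-1}\sum_{j=0}^kL^{E-\beta j+o(E)}q^{j+\delta k-k}=q^{-(1-o(1))k}.\]
By Jensen's inequality, the conditional entropy of $Y$ given $\psi$ is $(1-o(1))k\log q$. Let $\mu_i$ be the law of $Y_i$ given $\psi,Y_1,\dots,Y_{i-1}$. On average over $i$ and the conditioning, its entropy is $(1-o(1))\log q$.

A law on $[q]$ has at most $q^{1-\gamma/2}$ atoms larger than $q^{\gamma/2-1}$. If they have total mass $m$, its entropy is at most $\log2+(1-m\gamma/2)\log q$. So on average these atoms of $\mu_i$ have mass $o(1)$. Let $\mu_i'$ be the rest of $\mu_i$, and $|\mu_i'|$ its mass.

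We finish with the leftover hash argument \cite{ILL}. Let $\phi:[q]\to[b]$ be an independent uniform map with fibers of equal size. It identifies two given points with probability at most $1/b$. Therefore
\[\mathbb E_\phi\sum_{y\in[b]}\Big|\phi_*\mu_i'(y)-\frac{|\mu_i'|}b\Big|\le\Big(b\sum_{x\in[q]}\mu_i'(x)^2\Big)^{1/2}\le q^{-\gamma/4}.\]
So on average $\phi_*\mu_i$ is within $o(1)$ of uniform in total variation.

Given $\psi$ and $\phi$, generate $Y_1,\dots,Y_k$ in turn. At step $i$, couple $\phi(Y_i)$ optimally with a color $U_i$ that is uniform given the past. Then the $U_i$ on $A$, and $\phi\circ\psi$ on $B$, form an independent uniform coloring. The vector $Y$ equals $\psi\circ\sigma_w$ for some $w\in\mathcal F$, and the expected number of $i$ with $U_i\ne\phi(Y_i)$ is $o(k)$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
First consider case (b) of Lemma \ref{girth}. Color the hubs independently and uniformly with $b$ colors. Distinct ports of one block belong to distinct hubs, so Lemma \ref{color} applies to each block. In each block where Lemma \ref{segments} holds, choose the best $w$, and attach its segments with equally colored ends to their hubs. Let $H$ be the union of these segments and the active hubs, with unused contacts removed. It is embedded in $N(G)$ with congestion at most $CDL$.

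The number $-\chi(H)$ is the number of segments minus the number of active hubs. It is at most $6h/\beta$, and its expectation is $(6-o(1))h/\beta$. With probability tending to $1$ as $h\to\infty$, each color has at most $h/Db$ active hubs. Fix an outcome with this property and with $-\chi(H)\ge(6-o(1))h/\beta$. A component of $H$ has a single color, so it has at most $h/b$ segments and genus at most $h/b$. Repeatedly remove hubs that meet fewer than two segments, together with their segments. This does not lower $-\chi(H)$.

We claim that every face of $H$ is essential in $N(G)$. Suppose a face bounds a disc. The curves $\partial N(G_j)$ are essential, so they meet the disc in a nonempty family of arcs. An outermost arc cuts off a bigon, whose other side runs along a single hub or a single segment. It cannot run along a hub, since it would then join two different blocks. If it runs along a segment, that segment is homotopic into the boundary of its block, and so always turns the same way. This contradicts Lemma \ref{segments}(ii), and the claim follows.

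Each face therefore crosses ties of $N(G)$ at least $\ell^2$ times, and there are at most $C(\delta)DLh/\ell^2=o(h/\beta)$ faces. By \eqref{euler}, $H$ contains disjoint one-face graphs, each of genus at most $h/b$, with total genus at least $\vartheta h$. Here $\vartheta=(3-o(1))/\beta$ can be taken independent of $\Gamma$ and $h$.

In both cases (a) and (b) we now have disjoint one-face graphs in $N(\Gamma)$. Drop those of genus $0$. The complement of the rest is connected, and a one-face graph in its spine carries any remaining genus. This gives a splitting of congestion at most $\Lambda_0=C(\delta)DL=L^{1+o(1)}$.

In case (b) we have
\[\sum(h_i/h)^{1+\tau}\le1-\vartheta(1-b^{-\tau}),\qquad\vartheta\log b=(3-\kappa/2-o(1))\log L>(3-\kappa)\log\Lambda_0.\]
Comparing derivatives at $\tau=0$ shows that the sum is at most $\Lambda_0^{-(3-\kappa)\tau}$ for all small $\tau>0$. Fix such a $\tau$ with $\Lambda_0^{-3\tau}\ge1-\delta/20$. Then take $h_0$ so large that $(C(\ell)/h_0)^\tau\le\frac12$. In case (a) the sum is at most $1-\delta/20$ for $h\ge h_0$, which again suffices. This proves Proposition \ref{step}, and with it Theorems \ref{split} and \ref{up2}. \qed

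\begin{thebibliography}{99}
\bibitem{ABEM} J. Athreya, A. Bufetov, A. Eskin, M. Mirzakhani, \emph{Lattice point asymptotics and volume growth on Teichm\"uller space}, Duke Math. J. 161 (2012).
\bibitem{BT} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976).
\bibitem{Bo} L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, arXiv:1707.09573.
\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{CG} B. Chazelle, L. Guibas, \emph{Fractional cascading I}, Algorithmica 1 (1986).
\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987).
\bibitem{FKM} A. Fletcher, J. Kahn, V. Markovic, \emph{The moduli space of Riemann surfaces of large genus}, Geom. Funct. Anal. 23 (2013); arXiv:1202.5780.
\bibitem{GPY} L. Guth, H. Parlier, R. Young, \emph{Pants decompositions of random surfaces}, Geom. Funct. Anal. 21 (2011).
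\bibitem{ILL} R. Impagliazzo, L. Levin, M. Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st STOC (1989).
\bibitem{KM} J. Kahn, V. Markovic, \emph{Counting essential surfaces in a closed hyperbolic three-manifold}, Geom. Topol. 16 (2012).
\bibitem{Kr} S. Krushkal, \emph{The Green function of Teichm\"uller spaces with applications}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{Ku} G. Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, arXiv:1303.4982.
\bibitem{Mc} C. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. 151 (2000).
\bibitem{MP} M. Mirzakhani, B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. 94 (2019).
\bibitem{Mi} H. Miyachi, \emph{Pluripotential theory on Teichm\"uller space I}, arXiv:1810.04339.
\bibitem{Pa} H. Parlier, \emph{The full length of short pants}, arXiv:2611.12473.
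\bibitem{RT} K. Rafi, J. Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. 162 (2013).
\bibitem{ST} G. Schumacher, S. Trapani, \emph{Estimates of Weil--Petersson volumes via effective divisors}, Comm. Math. Phys. 222 (2001).
\bibitem{Va} S. Vasudevan, \emph{Large genus bounds for the distribution of triangulated surfaces in moduli space}, arXiv:2108.07241.
\bibitem{Wu} Y. Wu, \emph{The Weil--Petersson diameter of moduli space for large genus}, arXiv:2610.19707.
\end{thebibliography}
\end{document}
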